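\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Fukushima's decomposition for arbitrary quasi-regular semi-Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Let $X$ be the process of an arbitrary quasi-regular semi-Dirichlet form. We prove that for every $u$ in the form domain, $\tilde u(X_t)-\tilde u(X_0)$ splits uniquely, on all of $[0,\infty)$, into a local martingale additive functional and a continuous additive functional of zero quadratic variation. Both parts obey a weak type estimate depending only on the sector constant. We characterize when the martingale parts belong to $H^1$ and show that they do for every local form. For a non-local form they can fail to be integrable, even for bounded $u$. We also determine which functions locally in the domain can be decomposed, and show that the condition of local control always holds.

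\medskip
\noindent\textbf{Key words and phrases.} Fukushima decomposition, semi-Dirichlet forms, additive functionals, weak type inequality, sector condition.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} Primary 31C25; Secondary 60J46, 60J55.

\section{Introduction}

Let $(\cE,D(\cE))$ be a quasi-regular Dirichlet form with associated process $X$. Fukushima's theorem (\cite{Fu79}, \cite[Theorem 5.2.2]{FOT}, \cite[Theorem VI.2.5]{MR92}) gives, for every $u\in D(\cE)$ with quasi-continuous version $\tilde u$, a decomposition
\begin{equation}\label{dec}
A^{[u]}_t:=\tilde u(X_t)-\tilde u(X_0)=M^{[u]}_t+N^{[u]}_t,\qquad t\ge0,
\end{equation}
into a martingale additive functional and a continuous additive functional of zero energy. The proof uses the sub-Markov property of the dual semigroup, which a semi-Dirichlet form need not have.

The known extensions to semi-Dirichlet forms place an extra hypothesis on the form. L.~Ma, Z.-M.~Ma and Sun \cite{MMS} treated local forms under a condition of local control by Dirichlet forms. Oshima \cite[Theorem 5.1.5]{O} treated bounded $u$ under his condition $(\cE.5)$. Z.-M.~Ma, Sun and Wang \cite{MSW} worked under a weaker hypothesis on products, Assumption (A) below. They proved that $u\in D(\cE)_{loc}$ has a decomposition with locally square integrable $M^{[u]}$ exactly when the jumps of $u$ satisfy their Condition (S). Chen, L.~Ma and Sun \cite{CMS} kept Assumption (A) and dispensed with (S) by first subtracting the large jumps from $A^{[u]}$. To our knowledge theirs is the most general result so far. In \cite{MMS,MSW,CMS} the two parts are local additive functionals, and their properties are obtained on a random interval ending at the lifetime.

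Here we make no extra hypothesis on the form, and prove the following.
\begin{enumerate}
\item Every $u\in D(\cE)$ has a unique decomposition (\ref{dec}) into additive functionals on $[0,\infty)$, with $M^{[u]}$ a local martingale and $N^{[u]}$ continuous and of zero quadratic variation. Both parts satisfy a weak $L^1$ estimate (Theorem \ref{main}).
\item All the $M^{[u]}$ are in $H^1$ if and only if all the maximal functions of $\tilde u(X)$ are integrable. This holds for every local form, so that $M^{[u]}$ is then a true martingale (Theorem \ref{H1}).
\item A function in $D(\cE)_{loc}$ can be decomposed if and only if its large jumps satisfy a first moment condition (Theorem \ref{loc}). Assumption (A) and the condition of local control always hold (Propositions \ref{alg} and \ref{control}).
\item The integrability in the classical theorem does not survive. There is a regular form with a bounded $u\in D(\cE)$ for which $M^{[u]}_t$ and $N^{[u]}_t$ are non-integrable for every $t>0$ and every starting point. Condition (S) can fail for $u\in D(\cE)$. For local forms, $H^1$ cannot be replaced by $H^p$ for any $p>1$.
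\end{enumerate}

Removing Assumption (A) takes only a short argument. The substance of the paper concerns unbounded functions and the behaviour at the lifetime. In place of localization and pasting, we dominate the bracket of $M^{[u]}$ pathwise by that of a positive supermartingale plus a controlled error (Lemma \ref{dom}).

Sections 2, 3 and 4 prove the first three items in turn. Section 5 contains the counterexamples.

\section{Fukushima type decomposition}

\subsection{Statement of the theorem and discussion}

Throughout, $(\cE,D(\cE))$ is a quasi-regular semi-Dirichlet form on $L^2(E;m)$ in the sense of \cite{MOR}, with $E$ a metrizable Lusin space and $m$ $\sigma$-finite. We write $D=D(\cE)$, $D_b=D\cap L^\infty$ and $\|u\|=\cE_1(u,u)^{1/2}$. The sector constant $K\ge1$ satisfies
$$|\cE_1(u,v)|\le K\|u\|\,\|v\|,\qquad u,v\in D.$$
The letter $C$ denotes constants depending only on $K$. The semigroup and resolvent are $T_t$ and $G_\alpha$, with $\cE_\alpha(G_\alpha f,v)=(f,v)$, and their adjoints are $\hat T_t$ and $\hat G_\alpha$. We fix $\phi\in L^2(E;m)$ with $0<\phi\le1$. Since $G_1$ and $\hat G_1$ are injective and preserve positivity, $G_1\phi$ and $\hat G_1\phi$ are strictly positive a.e.

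Let $(X_t,\PP_x)$ be the properly associated special standard process. It has lifetime $\zeta$, Borel transition function $P_t$ and resolvent $R_\alpha$. Functions on $E$ vanish at the cemetery $\Delta$. Additive functionals (AFs) and local AFs are allowed an exceptional set, as in \cite{FOT,MSW}. For a process $Y$ put $Y^*_t=\sup_{s\le t}|Y_s|$, and for $u\in D$ put $u^*_t=\sup_{s\le t}|\tilde u(X_s)|$. The bracket of a semimartingale $Y$ is $[Y]$, with $[Y]_0=0$.

Let $\cP$ be the set of probability measures of finite energy integral. These are the probability measures $\nu$ on $E$ which charge no exceptional set, integrate $\tilde v$ for each $v\in D$, and satisfy
$$\|\nu\|_*:=\sup\Big\{\int\tilde v\,d\nu:\ v\in D,\ \|v\|\le1\Big\}<\infty .$$
For a deterministic partition $\pi=\{t_j\}$ of $[0,T]$ put $V_\pi(Y)=(\sum_j(Y_{t_{j+1}}-Y_{t_j})^2)^{1/2}$. We say that $Y$ has \emph{zero quadratic variation} if $V_\pi(Y)\to0$ in $\PP_\mu$-probability as the mesh $|\pi|\to0$, for every $T$ and every probability measure $\mu\ll m$. As in \cite{CMS}, this notion refers to the reference measure and not to individual starting points.

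\begin{thm}\label{main}
Let $(\cE,D)$ be any quasi-regular semi-Dirichlet form and let $u\in D$. There are AFs $M^{[u]}$ and $N^{[u]}$, real valued on $[0,\infty)$ and unique up to equivalence, such that
\begin{enumerate}
\item[(i)] (\ref{dec}) holds $\PP_x$-a.s. for q.e. $x$;
\item[(ii)] $M^{[u]}$ is a $\PP_x$-local martingale on $[0,\infty)$ for q.e. $x$;
\item[(iii)] $N^{[u]}$ is continuous on $[0,\infty)$ and has zero quadratic variation.
\end{enumerate}
They depend linearly on $u$. For every $\nu\in\cP$, $M^{[u]}$ is a $\PP_\nu$-local martingale, and for all $T,\lambda>0$,
\begin{equation}\label{weak}
\PP_\nu\Big((M^{[u]})^*_T+(N^{[u]})^*_T+[M^{[u]}]_T^{1/2}>\lambda\Big)\le\frac{Ce^T\|u\|\,\|\nu\|_*}{\lambda}.
\end{equation}
\end{thm}

The proof is in the next subsection. We first compare the theorem with \cite{MSW,CMS}. Let $\Theta$ be the family of increasing sequences $\{V_n\}$ of quasi-open sets which cover $E$ q.e., and put $D_V=\{u\in D:\tilde u=0\text{ q.e. off }V\}$. Both papers require the following.

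\medskip
\noindent\textbf{Assumption (A).} For some $\{V_n\}\in\Theta$ and some locally bounded functions $C_n$, all bounded $u,v\in D_{V_n}$ satisfy $uv\in D$ and
$$\cE(uv,uv)\le C_n(\|u\|_\infty+\|v\|_\infty)\,(\|u\|^2+\|v\|^2).$$

Recall that for $u\in D$ and $a\ge0$ we have $u\wedge a\in D$ and $\cE(u\wedge a,(u-a)^+)\ge0$ \cite[Theorem I.4.4]{MR92}. Hence
\begin{equation}\label{trunc}
\|(u-a)^+\|^2\le\cE_1(u,(u-a)^+),\qquad\text{and so}\qquad\|(u-a)^+\|\le K\|u\| .
\end{equation}
Recall also that a sequence which is bounded in $D$ and converges in $L^2$ converges weakly in $D$ \cite[Lemma I.2.12]{MR92}.

\begin{prop}\label{alg}
Let $u\in D_b$ take values in a compact interval $J\ni0$, and let $\Phi\in C^2(J)$ with $\Phi(0)=0$. Then $\Phi(u)\in D$ and
\begin{equation}\label{comp}
\|\Phi(u)\|\le\Big(|\Phi'(0)|+K\int_J|\Phi''(a)|\,da\Big)\|u\|.
\end{equation}
Moreover $D_b$ is an algebra, with
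\begin{equation}\label{prod}
\|uv\|\le4K\big(\|v\|_\infty\|u\|+\|u\|_\infty\|v\|\big).
\end{equation}
Thus Assumption (A) always holds, with $V_n=E$ and $C_n(s)=16K^2s^2$.
\end{prop}

\begin{proof}
Write $J=[-b',b]$. Taylor's formula gives
$$\Phi(u)=\Phi'(0)u+\int_0^b\Phi''(a)(u-a)^+da+\int_0^{b'}\Phi''(-a)(-u-a)^+da .$$
The Riemann sums converge in $L^2$ and are bounded in $D$ by (\ref{trunc}). This proves (\ref{comp}). In particular $\|u^2\|\le4K\|u\|_\infty\|u\|$. For (\ref{prod}), normalize $\|u\|_\infty=\|v\|_\infty=1$ and use $4uv=(u+v)^2-(u-v)^2$.
\end{proof}

\begin{rem}
By Proposition \ref{alg}, the decomposition theorems of \cite{MSW,CMS} and the transformation formula of \cite{MSW} hold for every quasi-regular semi-Dirichlet form. This does not give Theorem \ref{main}. Condition (S) can fail for $u\in D$ (Example \ref{ex1}), and those theorems do not control the two parts as $t$ increases to a predictable lifetime.
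\end{rem}

\subsection{Proof of the theorem}

We use the following standard facts.
\begin{enumerate}
\item[(F1)] For $u,v\in D$, $t^{-1}(u-T_tu,v)\to\cE(u,v)$ as $t\downarrow0$ \cite[Theorem 3.4]{AFRS}.
\item[(F2)] For bounded Borel $f\in L^2$, $P_tf$ and $R_1f$ are quasi-continuous versions of $T_tf$ and $G_1f$. An a.e. inequality between quasi-continuous functions holds q.e. Convergence in $D$ implies q.e. convergence of quasi-continuous versions along a subsequence. For q.e. $x$, $\PP_x$-a.s., $X$ avoids a given exceptional set and $\tilde u(X)$ is right continuous for a given $u\in D$ \cite{MOR}.
\item[(F3)] A Borel set which is null for every $\nu\in\cP$ is exceptional \cite[Theorem A.3]{MMS}.
\item[(F4)] If $Y$ is a right continuous martingale or nonnegative supermartingale, then $\lambda\PP([Y]_T^{1/2}>\lambda)\le C\sup_{t\le T}\EE|Y_t|$. For discrete martingales this is Burkholder's inequality \cite{Bu}. Discrete supermartingales reduce to it by Doob's decomposition, and one then refines the partition.
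\end{enumerate}
We also use the Burkholder--Davis--Gundy (BDG) inequalities for convex functions of moderate growth \cite[Chapter X]{HWY}.

For $u,\rho\in D_b$ with $\rho\ge0$ we consider, as in \cite{MMS}, the weighted energy
\begin{equation}\label{Q}
Q(u;\rho):=\lim_{t\downarrow0}\frac1t\EE_{\rho\cdot m}\big[(A^{[u]}_t)^2\big]=2\cE(u,u\rho)-\cE(u^2,\rho).
\end{equation}
The limit is computed from $\EE_\cdot[(A^{[u]}_t)^2]=2u(u-T_tu)-(u^2-T_tu^2)$, using (F1) and Proposition \ref{alg}. By (\ref{prod}),
\begin{equation}\label{Qb}
Q(u;\rho)\le C\|u\|\big(\|\rho\|_\infty\|u\|+\|u\|_\infty\|\rho\|\big).
\end{equation}

Call $w\in D$ a \emph{potential} if $\cE_1(w,z)\ge0$ for all nonnegative $z\in D$.

\begin{lem}\label{pot}
(i) For each $v\in D$ there is a potential $w\ge|v|$ with $\|w\|\le C\|v\|$.

(ii) A potential $w$ is the limit in $D$ of functions $R_1f_n$ with $f_n\in L^2$ bounded and nonnegative. The process $e^{-t}\tilde w(X_t)$ is a nonnegative supermartingale under $\PP_x$ for q.e. $x$, and under $\PP_\nu$ for $\nu\in\cP$.

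(iii) For $v\in D$, $\nu\in\cP$, $\lambda>0$ and any stopping time $S\le T$,
\begin{equation}\label{max}
\EE_\nu|\tilde v(X_S)|+\lambda\PP_\nu(v^*_T>\lambda)\le Ce^T\|v\|\,\|\nu\|_* .
\end{equation}
\end{lem}

\begin{proof}
These facts are classical; we recall the argument. Stampacchia's theorem gives $w\ge|v|$ in $D$ such that $\cE_1(w,z-w)\ge0$ for all $z\ge|v|$ in $D$. Then $w$ is a potential, and $\|w\|\le K\|\,|v|\,\|\le2K^2\|v\|$.

For a potential $w$ and $0\le f\in L^2$ we have $(w-nG_{n+1}w,f)=\cE_1(w,\hat G_{n+1}f)\ge0$. So $f_n=n(w-nG_{n+1}w)$ is nonnegative, and $G_1f_n=nG_{n+1}w\to w$ in $D$. By truncation we may take $f_n$ bounded. Each $e^{-t}R_1f_n(X_t)$ is a supermartingale, and (ii) follows from (F2) and Fatou's lemma. Part (iii) follows from (i), (ii) and optional stopping.
\end{proof}

For $\nu\in\cP$, the Lax--Milgram theorem gives $g=g_\nu\in D$ such that $\cE_1(v,g)=\int\tilde v\,d\nu$ for all $v\in D$, and $\|g\|\le\|\nu\|_*$. Taking $v=G_1f$ shows that
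$$\EE_\nu\int_0^\infty e^{-s}f(X_s)\,ds=\int fg\,dm .$$
Thus $g\ge0$. By the Markov property, every Borel $\Psi\ge0$ on $E_\Delta\times E_\Delta$ with $\Psi(\Delta,\Delta)=0$ satisfies
\begin{equation}\label{green}
\EE_\nu\int_0^T\Psi(X_s,X_{s+\eps})\,ds\le e^T\,\EE_m\big[g(X_0)\Psi(X_0,X_\eps)\big].
\end{equation}
To apply (\ref{green}) to brackets we use the regularization of Russo and Vallois \cite{RV}.

\begin{lem}\label{RV}
Let $Y$ be a semimartingale and $S$ a bounded stopping time. Then $\eps^{-1}\int_0^S(Y_{s+\eps}-Y_s)^2ds\to[Y]_S$ in probability as $\eps\downarrow0$.
\end{lem}

\begin{proof}
By It\^o's formula and the stochastic Fubini theorem, the expression equals
$$\frac1\eps\int_0^S([Y]_{s+\eps}-[Y]_s)\,ds+2\int_0^\infty H^\eps_r\,dY_r,\qquad H^\eps_r=\frac1\eps\int_{(r-\eps)^+}^r1_{\{s<S\}}(Y_{r-}-Y_s)\,ds .$$
The first term tends to $[Y]_S$ by right continuity. The predictable processes $H^\eps$ tend to $0$ pointwise, vanish after $S+\eps$, and satisfy $|H^\eps_r|\le2Y^*_{r-}$. The second term therefore tends to $0$ by dominated convergence for stochastic integrals.
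\end{proof}

Let $\cC=\{R_1f:f\in L^2\text{ bounded and Borel}\}$, a dense subspace of $D$. For $u=R_1f\in\cC$ define
\begin{equation}\label{core}
N^{[u]}_t=\int_0^t(u-f)(X_s)\,ds,\qquad M^{[u]}=A^{[u]}-N^{[u]} .
\end{equation}
Then $M^{[u]}$ is a martingale AF, bounded on bounded time intervals, and $[M^{[u]}]=[u(X)]$. The next lemma is the main estimate. Its constants do not involve $\|u\|_\infty$.

\begin{lem}\label{dom}
Let $u\in\cC$, $\nu\in\cP$ and $T>0$. There are a potential $w$ and a random variable $\Xi\ge0$ with $\|w\|\le C\|u\|$ and $\EE_\nu\Xi\le Ce^T\|u\|\,\|\nu\|_*$, such that
\begin{equation}\label{domeq}
[M^{[u]}]_T^{1/2}\le e^T[W]_T^{1/2}+w^*_T+\Xi\qquad\PP_\nu\text{-a.s.},
\end{equation}
where $W_t=e^{-t}\tilde w(X_t)$.
\end{lem}

\begin{proof}
We may assume $\|u\|>0$. Put $\beta=\|u\|/\|\nu\|_*$. By Lemma \ref{pot} there is a potential
$$w\ge|u|+\beta g_\nu\qquad\text{with}\qquad\|w\|\le C\|u\|.$$
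We take $w$ quasi-continuous. Let $q=u/w$, with $q=0$ where $w=0$. Off an exceptional set, $|q|\le1$ and $u=qw$. The function
$$z:=q^2w=2\int_0^1(|u|-aw)^+da$$
lies in $D$ and satisfies $\|z\|\le C\|u\|$, by (\ref{trunc}) and the argument for (\ref{comp}).

For $x,y\in E_\Delta$ outside the exceptional set,
$$w(x)w(y)(q(y)-q(x))^2=w(x)z(y)-2u(x)u(y)+z(x)w(y).$$
Since $(z,w)=(u,u)$, (F1) gives
\begin{equation}\label{ground}
\begin{split}
\lim_{\eps\downarrow0}\frac1\eps\EE_m\big[w(X_0)&w(X_\eps)(q(X_\eps)-q(X_0))^2\big]\\
&=2\cE(u,u)-\cE(z,w)-\cE(w,z)\le C\|u\|^2 .
\end{split}
\end{equation}
If $w(x)\le w(y)$, write $u(y)-u(x)=q(y)(w(y)-w(x))+w(x)(q(y)-q(x))$. Together with the symmetric case, this shows that
$$|u(y)-u(x)|\le|w(y)-w(x)|+\sqrt{w(x)w(y)}\,|q(y)-q(x)| .$$
Take $x=X_s$ and $y=X_{s+\eps}$. Minkowski's inequality yields
$$\Big(\frac1\eps\int_0^T(u(X_{s+\eps})-u(X_s))^2ds\Big)^{1/2}\le\Big(\frac1\eps\int_0^T(w(X_{s+\eps})-w(X_s))^2ds\Big)^{1/2}+(w^*_T\,\Xi_\eps)^{1/2},$$
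where
$$\Xi_\eps=\frac1\eps\int_0^Tw(X_{s+\eps})\big(q(X_{s+\eps})-q(X_s)\big)^2ds .$$
Both $u(X)$ and $w(X)$ are semimartingales. Choose $\eps_j\downarrow0$ along which the convergence in Lemma \ref{RV} is almost sure for both, and put $\Xi=\liminf_j\Xi_{\eps_j}$. Fatou's lemma, (\ref{green}), the bound $g_\nu\le w/\beta$ and (\ref{ground}) give
$$\EE_\nu\Xi\le Ce^T\beta^{-1}\|u\|^2=Ce^T\|u\|\,\|\nu\|_* .$$
In the limit we have $[M^{[u]}]_T^{1/2}\le[w(X)]_T^{1/2}+(w_T^*\Xi)^{1/2}$. Since $[w(X)]_T\le e^{2T}[W]_T$, (\ref{domeq}) follows.
\end{proof}

\begin{lem}\label{weakC}
The estimate (\ref{weak}) holds for $u\in\cC$ and the functionals (\ref{core}).
\end{lem}

\begin{proof}
Write $M=M^{[u]}$ and $a=e^T\|u\|\,\|\nu\|_*$. Apply (F4), (\ref{max}) and Markov's inequality to the three terms in (\ref{domeq}), and apply (\ref{max}) to $u$. For $Z=[M]_T^{1/2}+u^*_T$ we obtain
$$\lambda\PP_\nu(Z>\lambda)\le Ca\quad\text{for all }\lambda>0,\qquad\text{and hence}\qquad\EE_\nu(Z\wedge\lambda)^2\le Ca\lambda .$$
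Let $S=T\wedge\inf\{t\ge0:[M]_t^{1/2}+u^*_t>\lambda\}$. Then $\PP_\nu(S<T)\le Ca/\lambda$. Since $M$ and $u(X)$ have the same jumps,
$$[M]_S^{1/2}\le Z\wedge\lambda+|u(X_S)| .$$
Let $\Phi(s)=s^2$ on $[0,1]$ and $\Phi(s)=2s-1$ on $[1,\infty)$. The BDG inequality for $\Phi$ and (\ref{max}) give
\begin{align*}
\PP_\nu(M^*_S>\lambda)&\le C\,\EE_\nu\Phi\big([M]_S^{1/2}/\lambda\big)\\
&\le C\lambda^{-2}\EE_\nu(Z\wedge\lambda)^2+C\lambda^{-1}\EE_\nu|u(X_S)|\le Ca/\lambda .
\end{align*}
Thus $\PP_\nu(M^*_T>\lambda)\le Ca/\lambda$. Finally, $(N^{[u]})^*_T\le M^*_T+2u^*_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Construction.} We follow Fukushima's approximation scheme, with Lemma \ref{weakC} in place of the energy estimate. Choose $u_n\in\cC$ with $\|u_n-u\|\le4^{-n}$, and write $M^n=M^{[u_n]}$, $N^n=N^{[u_n]}$. Let $\Lambda$ be the set of paths on which every $u_n(X)$ is c\`adl\`ag, $u_n(X)\to\tilde u(X)$ locally uniformly on $[0,\infty)$, and $N^n$ converges locally uniformly on $[0,\infty)$. This set is stable under shifts.

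Apply (\ref{max}) to $u-u_n$ and Lemma \ref{weakC} to $u_{n+1}-u_n$, with $\lambda=2^{-n}$. The Borel--Cantelli lemma gives $\PP_\nu(\Lambda)=1$ for all $\nu\in\cP$. By (F3), $\PP_x(\Lambda)=1$ for q.e. $x$. Hence $N=\lim N^n$ and $M=\lim M^n=A^{[u]}-N$ are real valued AFs with defining set $\Lambda$. Moreover $N$ is continuous and $M$ is c\`adl\`ag on $[0,\infty)$.

\emph{Local martingale property.} Let $S_k=k\wedge\inf\{t:\sup_n|N^n_t|>k\}$. These stopping times increase to $\infty$ on $\Lambda$, and $|N^n_{t\wedge S_k}|\le k$. Choose potentials $w_n\ge|u-u_n|$ with $\|w_n\|\le C4^{-n}$. Then $\sum_n\int\tilde w_n\,d\nu<\infty$ for all $\nu\in\cP$, so $\tilde w_n\to0$ q.e. By Lemma \ref{pot}(ii),
$$\EE_x|\tilde u-u_n|(X_{t\wedge S_k})\le e^k\tilde w_n(x)\qquad\text{for all $t$ and q.e. }x .$$
Therefore $M^n_{t\wedge S_k}\to M_{t\wedge S_k}$ in $L^1(\PP_x)$ for q.e. $x$, and in $L^1(\PP_\nu)$ for $\nu\in\cP$. So $M_{\cdot\wedge S_k}$ is a martingale under all these measures. Applying (F4) to the stopped differences, we get
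\begin{equation}\label{br}
[M-M^n]_T\to0\quad\text{in }\PP_\nu\text{-probability},\qquad\nu\in\cP,\ T>0 .
\end{equation}
The estimate (\ref{weak}) now passes from $u_n$ to $u$.

\emph{Zero quadratic variation.} Let $\hat h$ be a quasi-continuous version of $\hat G_1\phi$, and let $\nu_0=c\,\phi\hat h\cdot m$, normalized to have mass one. Then $\nu_0\in\cP$, and $\nu_0$ is equivalent to $m$. It suffices to work under $\PP_{\nu_0}$. Since $\hat T_t\hat h\le e^t\hat h$, we have $\nu_0P_t\le ce^t\hat h\cdot m$ on $E$.

Put $v_n=u-u_n$ and $\bar v_n=(-1)\vee v_n\wedge1$. By (\ref{trunc}), $\|\bar v_n\|\to0$. Let $R>0$. By the Markov property,
\begin{align*}
\EE_{\nu_0}\big[V_\pi(A^{[v_n]})^2;\ (v_n)^*_T\le1,\ \hat h^*_T\le R\big]
\le ce^T\sum_j\EE_{(\hat h\wedge R)\cdot m}\big[(A^{[\bar v_n]}_{t_{j+1}-t_j})^2\big].
\end{align*}
As $|\pi|\to0$, the right side tends to $ce^TT\,Q(\bar v_n;\hat h\wedge R)$. By (\ref{Qb}) this tends to $0$ as $n\to\infty$. Using (\ref{max}) for $v_n$ and $\hat h$, and finally letting $R\to\infty$, we get
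$$\lim_{n\to\infty}\limsup_{|\pi|\to0}\PP_{\nu_0}\big(V_\pi(A^{[v_n]})>\delta\big)=0\qquad\text{for all }\delta>0 .$$
The same holds with $M-M^n$ in place of $A^{[v_n]}$, by (\ref{br}) and because $V_\pi(M-M^n)^2\to[M-M^n]_T$ in probability. Also $V_\pi(N^n)\to0$, as $N^n$ is Lipschitz. Since $N=N^n+A^{[v_n]}-(M-M^n)$, we obtain (iii).

\emph{Uniqueness.} The difference $Z$ of two martingale parts is a continuous AF and a local martingale of zero quadratic variation. Hence $Z\equiv0$ $\PP_{\nu_0}$-a.s. So $\PP_x(Z\equiv0)=1$ for $x$ outside an $m$-null Borel set $B$. By (F2), for q.e. $x$ we have $P_t1_B(x)=0$ for all rational $t>0$. By additivity and the Markov property, $Z$ is then $\PP_x$-a.s. constant on $[t,\infty)$ for all such $t$. Letting $t\downarrow0$ gives $Z\equiv0$. Linearity follows from uniqueness.
\end{proof}

\section{Integrability of the martingale part}

The form is \emph{local} if $\cE(u,v)=0$ whenever $u,v\in D$ have disjoint compact supports. We shall also consider the following bound on the weighted energy (\ref{Q}):
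\begin{equation}\label{FE}
Q(u;\rho)\le c_0\|u\|^2\qquad\text{for all }u,\rho\in D_b\text{ with }0\le\rho\le1 .
\end{equation}

\begin{thm}\label{H1}
Let $(\cE,D)$ be a quasi-regular semi-Dirichlet form.

(a) For fixed $\nu\in\cP$ and $T>0$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\EE_\nu(M^{[u]})^*_T<\infty$ for every $u\in D$;
\item[(ii)] $\EE_\nu u^*_T<\infty$ for every $u\in D$.
\end{enumerate}

(b) Suppose that the form is local or, more generally, that (\ref{FE}) holds for some $c_0$. Then (i) and (ii) hold for all $\nu$ and $T$. For every $u\in D$ and q.e. $x$, $M^{[u]}$ is a $\PP_x$-martingale, and
$$\EE_x\big[(M^{[u]})^*_T+(N^{[u]})^*_T\big]<\infty\qquad\text{for all }T>0.$$
\end{thm}

We first show that locality implies (\ref{FE}). The method is to test the sector condition on a function with a logarithmic phase. Such test functions are familiar from the study of $L^p$-dissipativity of differential operators \cite{CM}.

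\begin{prop}\label{localFE}
A local quasi-regular semi-Dirichlet form satisfies (\ref{FE}) with $c_0=192K^4$.
\end{prop}

\begin{proof}
Let $0\le u\in D_b$, $J=[0,\|u\|_\infty]$ and $\eps>0$. For a function $\Psi(a,b)$ on $J^2$ write
$$\LL[\Psi]=\lim_{t\downarrow0}\frac1t\EE_m\big[\Psi(\tilde u(X_0),\tilde u(X_t))\big]$$
when the limit exists. By (F1) and Proposition \ref{alg}, all $F,G\in C^2(J)$ vanishing at $0$ satisfy
\begin{equation}\label{LL}
\LL\big[(F(a)-F(b))G(a)\big]=\cE(F(u),G(u)).
\end{equation}

\emph{Step 1: locality.} We claim that
\begin{equation}\label{off}
\LL\big[ab\,1_{\{|a-b|>\delta\}}\big]=0\qquad\text{for all }\delta>0 .
\end{equation}
Using a fine partition of unity on $J$, we can bound this function by a finite sum of products $G(a)F(b)$, where $F,G\ge0$ are smooth, vanish at $0$ and have disjoint supports. By (\ref{LL}) it suffices to show that $\cE(F(u),G(u))=0$.

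Take a nest of compact sets $E_k$ on each of which $\tilde u$ is continuous. Choose $v_n\to F(u)$ in $D$, with $v_n$ vanishing off some $E_{k_n}$. By (\ref{trunc}), $v_n^+\wedge F(u)\to F(u)$ weakly in $D$. This function is supported in the compact set $E_{k_n}\cap\{\tilde u\in\operatorname{supp}F\}$. Approximate $G(u)$ in the same way. Any approximant of $F(u)$ and any approximant of $G(u)$ have disjoint compact supports. Locality and two successive weak limits prove the claim.

\emph{Step 2: the sector condition.} Put
$$\theta=\frac1{2K},\qquad f(a)=ae^{i\theta\log(a+\eps)},\qquad\ell=\log\frac{b+\eps}{a+\eps},\qquad r(a)=\frac a{a+\eps}.$$
Extend $\cE_1$ complex bilinearly. By (\ref{LL}),
$$z:=\cE_1\big(f(u),\overline{f(u)}\big)=\|u\|^2+\LL\big[ab(1-e^{i\theta\ell})\big].$$
If $f(u)=f_1+if_2$, then $\operatorname{Re}z=\|f_1\|^2+\|f_2\|^2$ and $|\operatorname{Im}z|\le2K\|f_1\|\,\|f_2\|\le K\operatorname{Re}z$. Hence
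$$\LL[ab\,\omega(\ell)]\le2K^2\|u\|^2,\qquad\text{where}\quad\omega(\ell)=\frac{\sin\theta\ell-K(1-\cos\theta\ell)}\theta .$$
The function $ar(a)$ is convex, with derivative increasing from $0$ and bounded by $1$. So $\|ur(u)\|\le K\|u\|$ by (\ref{comp}), and $\LL[(a-b)ar(a)]\le\cE_1(u,ur(u))\le K^2\|u\|^2$. Thus
\begin{equation}\label{Psi}
\LL[\Psi]\le3K^2\|u\|^2\qquad\text{for}\quad\Psi(a,b)=(a-b)ar(a)+ab\,\omega(\ell).
\end{equation}

\emph{Step 3: a pointwise bound.} Put $d=b-a$ and $r=r(a)$. The error terms below are uniform on $J^2$ for fixed $\eps$. Since $\omega(\ell)=\ell-\ell^2/4+O(|\ell|^3)$,
$$\omega(\ell)=\frac d{a+\eps}-\frac{3d^2}{4(a+\eps)^2}+O(|d|^3),\qquad\Psi=r\Big(1-\frac{3r}4\Big)d^2+O(a|d|^3).$$
As $r\le1$ and $a=O(r)$, there is $\delta>0$ such that $\Psi\ge rd^2/8$ for $|d|\le\delta$. On all of $J^2$,
$$\Psi-rd^2=ab\Big(\omega(\ell)-\frac d{a+\eps}\Big)\ge-c\,ab$$
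for some finite $c>0$. Therefore $rd^2/8\le\Psi+c\,ab\,1_{\{|d|>\delta\}}$. By (\ref{off}) and (\ref{Psi}),
\begin{equation}\label{Qr}
Q\Big(u;\frac u{u+\eps}\Big)\le24K^2\|u\|^2\qquad\text{for all }0\le u\in D_b,\ \eps>0 .
\end{equation}

\emph{Step 4: general weights.} Let $\rho\in D$ with $0\le\rho\le1$. Put $h=G_1\phi$ and $\rho_n=\rho\wedge nh$. Since $h$ is a potential, (\ref{trunc}) applied to $\rho-nh$ gives
$$\|(\rho-nh)^+\|^2\le\cE_1(\rho,(\rho-nh)^+).$$
So $\rho_n$ is bounded in $D$ and converges weakly to $\rho$. For $s>0$ let $v=u+sh\in D_b$. With $\eps=s/n$ we have $\rho_n\le1\wedge(v/\eps)\le2v/(v+\eps)$. Hence $Q(v;\rho_n)\le48K^2\|v\|^2$ by (\ref{Qr}).

By (\ref{prod}), $v\rho_n\to v\rho$ weakly in $D$, so (\ref{Q}) gives $Q(v;\rho)\le48K^2\|v\|^2$. Both sides are polynomials in $s$, and we may let $s\to0$. Finally, $Q(\cdot\,;\rho)^{1/2}$ is a seminorm. For signed $u$ we conclude from $u=u^+-u^-$ and $\|u^\pm\|\le K\|u\|$.
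\end{proof}

\begin{proof}[Proof of Theorem \ref{H1}]
Let $w$ be a potential, and let $w_n=R_1f_n\to w$ as in Lemma \ref{pot}(ii). By (\ref{core}), $N^{[w_n]}_t\le\int_0^tw_n(X_s)ds$. By (\ref{weak}) and (\ref{max}), the inequality passes to $w$. Gronwall's lemma then gives, $\PP_\nu$-a.s.,
\begin{equation}\label{gron}
w^*_t\le e^t\big(\tilde w(X_0)+(M^{[w]})^*_t\big),\qquad t\ge0 .
\end{equation}

(a) The implication (i)$\Rightarrow$(ii) follows from (\ref{gron}) and Lemma \ref{pot}(i).

Assume (ii). Then $\EE_\nu v^*_T\le c\|v\|$ on $D$ for some $c$. Otherwise there would be $v_n$ with $\|v_n\|\le2^{-n}$ and $\EE_\nu(v_n)^*_T\ge n$, and $\sum_n|v_n|\in D$ would violate (ii).

Let $u\in\cC$, and take $w$ and $W$ from Lemma \ref{dom}. Write $W=W_0+L-B$, with $L$ a local martingale and $B$ increasing and predictable, both starting at $0$. Then $\EE_\nu B_T\le\EE_\nu W_0$, $L^*_T\le W^*_T+B_T$ and $[W]_T^{1/2}\le[L]_T^{1/2}+B_T$. By BDG, $\EE_\nu[W]_T^{1/2}\le C\EE_\nu w^*_T$. Now (\ref{domeq}) gives $\EE_\nu[M^{[u]}]_T^{1/2}\le c'\|u\|$, with $c'$ independent of $u\in\cC$. By (\ref{br}) and Fatou's lemma this extends to $u\in D$, and BDG gives (i).

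(b) By Proposition \ref{localFE} we may assume (\ref{FE}). Fix $\nu$ and $T$, put $g=g_\nu$, and let $S\le T$ be a stopping time. For $v\in\cC$, Lemma \ref{RV}, Fatou's lemma and (\ref{green}) give
\begin{align*}
\EE_\nu\frac{[M^{[v]}]_S}{1\vee g^*_S}&\le\limsup_{\eps\downarrow0}\frac1\eps\EE_\nu\int_0^T\frac{(v(X_{s+\eps})-v(X_s))^2}{1\vee\tilde g(X_s)}\,ds\\
&\le e^TQ(v;g\wedge1)\le c_0e^T\|v\|^2 .
\end{align*}
By (\ref{br}), the inequality between the outer terms extends to all $v\in D$.

Given $u\in D$, choose a potential $w\ge|u|+g$, and let $S=T\wedge\inf\{t\ge0:\tilde w(X_t)>k\}$. The number $y=\EE_\nu w^*_S$ is finite, because $w^*_S\le k+\tilde w(X_S)$. By (\ref{gron}), BDG, the Cauchy--Schwarz inequality and $g\le w$,
$$y\le e^T\|w\|\,\|\nu\|_*+Ce^T(c_0e^T)^{1/2}\|w\|\,(1+y)^{1/2}.$$
So $y$ is bounded independently of $k$. Letting $k\to\infty$ proves (ii), and hence (i). The assertions for q.e. $x$ follow from (F3), since a local martingale with integrable maximal function is a martingale.
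\end{proof}

\section{Functions locally in the domain}

We recall the notation of \cite{MSW,CMS}. A function $u$ belongs to $D_{loc}$ if, for some $\{V_n\}\in\Theta$, it agrees a.e. on each $V_n$ with an element of $D$. As in those papers, local compactification allows us to take $X$ to be a Hunt process. Let $(\mathsf N(x,dy),H)$ be its L\'evy system, and let $\mu_H$ be the Revuz measure of $H$.

Let $\zeta_i$ be the totally inaccessible part of $\zeta$, and put $I(\zeta)=[\![0,\zeta[\![\,\cup\,[\![\zeta_i]\!]$. By \cite[Proposition 3.4]{MSW} there is $\{V_n\}\in\Theta$ such that $I(\zeta)=\bigcup_n[\![0,\tau_{V_n\cap U_n}]\!]$ for every $\{U_n\}\in\Theta$. Here $\tau_V$ is the exit time from $V$.

The class $\mathcal L_c$ consists of the local AFs $N$ such that, for some $\{E_n\}\in\Theta$, each $N_{\cdot\wedge\tau_{E_n}}$ is continuous and its quadratic sums along equidistant partitions tend to $0$ in $\PP_m$-measure. For $1\le p\le2$, let $\mathcal M^p_{loc}$ consist of the local AFs $M$ with the following property under $\PP_x$, for q.e. $x$: there are increasing stopping times $T_k$ with $\bigcup_k[\![0,T_k]\!]=I(\zeta)$ such that each $M_{\cdot\wedge T_k}$ is a martingale with supremum in $L^p$. The class used in \cite{MSW,CMS} is $\mathcal M^2_{loc}$.

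For $u\in D_{loc}$ put
$$\varphi(x,y)=(\tilde u(y)-\tilde u(x))\,1_{\{|\tilde u(y)-\tilde u(x)|>1\}} .$$

\begin{thm}\label{loc}
Let $(\cE,D)$ be any quasi-regular semi-Dirichlet form, $u\in D_{loc}$ and $1\le p\le2$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are $M\in\mathcal M^p_{loc}$ and $N\in\mathcal L_c$ such that $A^{[u]}=M+N$ on $I(\zeta)$, $\PP_x$-a.s. for q.e. $x$.
\item[(ii)] Condition $(S_p)$ holds: the measure $\int_{E_\Delta}|\varphi(x,y)|^p\,\mathsf N(x,dy)\,\mu_H(dx)$ is smooth.
\end{enumerate}
The decomposition is unique up to equivalence of local AFs.
\end{thm}

\begin{rem}
The case $p=1$ allows an arbitrary local martingale part. For $p=2$, \cite[Theorem 2.4]{MSW} states under Assumption (A) that (i) is equivalent to Condition (S), namely the smoothness of $\int_E(\tilde u(y)-\tilde u(x))^2\mathsf N(x,dy)\mu_H(dx)$. By Proposition \ref{alg}, (S) and $(S_2)$ are therefore always equivalent.
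\end{rem}

\begin{proof}[Proof of Theorem \ref{loc}]
We use \cite[Theorem 2.2(i)]{CMS}. It states that, under Assumption (A), every $u\in D_{loc}$ has a unique decomposition
$$A^{[u]}=Y+Z+F,\qquad Y\in\mathcal M^2_{loc},\quad Z\in\mathcal L_c,\quad F_t=\sum_{0<s\le t}\varphi(X_{s-},X_s).$$
By Proposition \ref{alg} it applies to every form. Put
$$B_t=\sum_{0<s\le t}|\varphi(X_{s-},X_s)|^p,\qquad\bar B_t=\int_0^t\!\int_{E_\Delta}|\varphi(X_s,y)|^p\,\mathsf N(X_s,dy)\,dH_s .$$
Then $\EE_xB_S=\EE_x\bar B_S$ for all stopping times $S$. By the Revuz correspondence \cite[Theorem A.8]{MMS}, $(S_p)$ holds if and only if $\bar B$ is finite on $[0,\zeta)$, $\PP_x$-a.s. for q.e. $x$.

Assume (ii), and let $\sigma_k=\inf\{t:\bar B_t\ge k\}$. Then $\EE_xB_{\sigma_k}\le k$. On the event that $\sigma_k<\zeta<\infty$ for all $k$, these times announce $\zeta$, so $\zeta_i=\infty$ there. Thus $I(\zeta)\subset\bigcup_k[\![0,\sigma_k]\!]$. Define
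$$\bar F_t=\int_0^t\!\int_{E_\Delta}\varphi(X_s,y)\,\mathsf N(X_s,dy)\,dH_s\qquad\text{on }I(\zeta).$$
This local AF is continuous, with variation at most $\bar B$, so $\bar F\in\mathcal L_c$. The process $F-\bar F$ stopped at $\sigma_k$ is a martingale, and $[F-\bar F]^{p/2}\le B$ because $p\le2$. By BDG, $M=Y+F-\bar F$ and $N=Z+\bar F$ satisfy (i).

Assume (i). On $I(\zeta)$ the processes $F$ and $M-Y\in\mathcal M^p_{loc}$ have the same jumps. In particular $B\le[M-Y]<\infty$ there. Let $T_k$ localize $M-Y$, and put $S_k=T_k\wedge\inf\{t:B_t>k\}$. Then $B_{S_k}\le k+(2(M-Y)^*_{T_k})^p$ is integrable. Hence $\bar B$ is finite on $[0,\zeta)$, which is (ii).

The difference of two martingale parts is continuous on $I(\zeta)$, so it belongs to $\mathcal M^2_{loc}\cap\mathcal L_c$. It vanishes by the uniqueness in the quoted theorem, applied to $u=0$.
\end{proof}

The results of \cite{MMS}, and the Nakao integral and It\^o formula of \cite{CMS}, were proved under the condition of local control, which is stronger than (A). That condition is the conclusion of the next proposition, so it can be dropped as well.

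\begin{prop}\label{control}
For every quasi-regular semi-Dirichlet form there are $\{V_n\}\in\Theta$, symmetric Dirichlet forms $\eta^{(n)}$ on $L^2(V_n;m)$ with domain $D_{V_n}$, and constants $c_n>1$ such that
$$c_n^{-1}\eta^{(n)}_1(u,u)\le\cE_1(u,u)\le c_n\eta^{(n)}_1(u,u),\qquad u\in D_{V_n}.$$
\end{prop}

\begin{proof}
The symmetric part $\tilde\cE$ satisfies $\tilde\cE(u^+,u^-)\le0$, so it is a quasi-regular positivity preserving form. Let $h\in D$ be the quasi-continuous solution of $\tilde\cE_1(h,\cdot)=(\phi,\cdot)$. It is $1$-excessive for $\tilde\cE$ and strictly positive q.e. The $h$-transform
$$\eta(v,v')=\tilde\cE_1(hv,hv'),\qquad D(\eta)=h^{-1}D,$$
is a quasi-regular symmetric Dirichlet form on $L^2(E;h^2m)$, with the same nests as $\cE$ \cite{MR95}. Note that $\eta(v,v)\ge\int v^2h^2dm$.

The semi-Dirichlet property gives $(nh)\wedge1\in D$. So $f_n=n\wedge h^{-1}$ is a bounded element of $D(\eta)$. The same holds for $f'_n=(n^2f_n)\wedge f_n^{-1}$, which is a Lipschitz function of $f_n$ vanishing at $0$. On $U_n=\{1/n<h<n\}$ we have $f_n=1/h$ and $f'_n=h$.

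Let $\mu_{\langle f\rangle}$ denote the energy measure of $f$ for $\eta$. Choose $a_n>0$ so that the smooth measure $\mu=\sum_na_n(\mu_{\langle f_n\rangle}+\mu_{\langle f'_n\rangle})$ is finite. There is a nest $\{F_n\}$ such that each $1_{F_n}\mu$ has bounded $1$-potential for $\eta$ \cite[Section 2.2]{FOT}. By the Stollmann--Voigt inequality \cite{SV}, there are $b_n<\infty$ with
$$\int_{F_n}\tilde v^2d\mu\le b_n\,\eta(v,v),\qquad v\in D(\eta).$$
Let $V_n$ be the intersection of $U_n$ with the fine interior of $F_n$. Then $\{V_n\}\in\Theta$.

For bounded $f,v\in D(\eta)$ we have the standard product estimate
$$\eta(fv,fv)\le2\|f\|_\infty^2\,\eta(v,v)+2\int\tilde v^2d\mu_{\langle f\rangle}.$$
Apply it with $f=f_n$ and $f=f'_n$ to truncations of $v\in D(\eta)_{V_n}$. It shows that multiplication by $h$ and by $1/h$ are bounded operators on $D(\eta)_{V_n}$. Hence $D_{V_n}=hD(\eta)_{V_n}=D(\eta)_{V_n}$, and $\cE_1(u,u)=\eta(u/h,u/h)$ is comparable to $\eta(u,u)$ on this space. Since $m$ and $h^2m$ are comparable on $V_n$, we can take $\eta^{(n)}$ to be the restriction of $\eta$ to $D_{V_n}$.
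\end{proof}

\section{Examples}

The first example shows that ``local martingale'' in Theorem \ref{main} can be strengthened neither to ``martingale'' nor to ``locally square integrable martingale''.

\begin{exa}\label{ex1}
Define positive numbers $c_k$ and $r_k$ by
$$(1-z)^{3/4}=1-\sum_{k\ge1}c_kz^k,\qquad(1-z)^{-3/4}=\sum_{k\ge0}r_kz^k .$$
Then $\sum_kc_k=1$, $c_k\asymp k^{-7/4}$ and $r_k\asymp(k+1)^{-1/4}$. Let
$$E=\{0,1,2,\dots\}\times\{-1,1\},\qquad m(\{(n,\sigma)\})=8^{-n},\qquad s_n=4^n(n+1)^{-3/2}.$$
We call $n$ the level and $\sigma$ the spin. Put
$$Lu(n,\sigma)=2^n\Big\{\sum_{k\ge1}c_k2^{-k}u(n+k,\sigma)-u(n,\sigma)+s_n\big(u(n,-\sigma)-u(n,\sigma)\big)\Big\}.$$

The corresponding chain can be built from independent unit exponential variables $\xi_n$, unit Poisson processes $\Pi^n$ and level increments. If it visits level $n$, it stays there for a time $2^{-n}\xi_n$. During this stay the spin flips at the jumps of $\Pi^n$ run at speed $2^ns_n$. It then moves up $k$ levels with probability $c_k2^{-k}$, or dies with probability $\kappa=2^{-3/4}$. Almost surely it makes finitely many jumps. Started at level $j$, it visits level $n\ge j$ with probability $2^{j-n}r_{n-j}$.

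\emph{The form.} For finitely supported $u,u'$ put $v=2^{-n}u$ and $v'=2^{-n}u'$. Then
\begin{align*}
\cE(u,u'):=(-Lu,u')={}&\sum_{n,\sigma}\Big(v(n,\sigma)-\sum_kc_kv(n+k,\sigma)\Big)v'(n,\sigma)\\
&+\sum_ns_n\big(v(n,1)-v(n,-1)\big)\big(v'(n,1)-v'(n,-1)\big).
\end{align*}
The first sum is a convolution form with symbol $(1-e^{i\vartheta})^{3/4}$, whose argument lies in $[-3\pi/8,3\pi/8]$. The second is symmetric and nonnegative. So $\cE$ is nonnegative and sectorial, and it is closable by \cite[Proposition I.3.3]{MR92}.

The generator of the closure extends $L$, and $L$ preserves the finite-dimensional space of functions supported on the levels $\le n$. On these spaces $T_t=e^{tL}$ agrees with the transition function of the chain. Hence the closure $(\cE,D)$ is a regular semi-Dirichlet form associated with the chain. No point is exceptional. By cutting off high levels, we see that
\begin{equation}\label{indom}
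u\in D\qquad\text{whenever}\qquad\sum_{n,\sigma}v(n,\sigma)^2+\sum_ns_n\big(v(n,1)-v(n,-1)\big)^2<\infty .
\end{equation}

\emph{(a) The bounded function $u(n,\sigma)=\sigma$ belongs to $D$, and}
$$\EE_x|M^{[u]}_t|=\EE_x|N^{[u]}_t|=\infty\qquad\text{for all }x\in E,\ t>0 .$$
Indeed, (\ref{indom}) holds because $\sum_n4^{-n}s_n<\infty$. By Dynkin's formula and uniqueness, $N^{[u]}_t=\int_0^tLu(X_s)ds$, where $Lu(n,\sigma)=-2^n(\kappa+2s_n)\sigma$. A complete stay at level $n$, entered with spin $\sigma$, adds to $N^{[u]}$ the amount
$$-\sigma(\kappa+2s_n)s_n^{-1/2}Z_n,\qquad Z_n=s_n^{-1/2}\int_0^{s_n\xi_n}(-1)^{\Pi^n_r}dr .$$
By the central limit theorem for the two-state chain, $(Z_n,\xi_n)$ converges in law to $(\sqrt\xi\,G,\xi)$, where $G$ is standard normal and $\xi$ is an independent unit exponential. So there is $c>0$ such that, for large $n$, both events $\{\pm Z_n>1,\ \xi_n<1\}$ have probability at least $c$.

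Let $x$ have level $j$. Let $\Gamma_n$ be the event that $n$ is the last level visited and that $\sum_{i<n}2^{-i}\xi_i<t/2$. These events are disjoint, and
$$\PP_x(\Gamma_n)\ge\kappa\,2^{j-n}r_{n-j}\,p_t,\qquad p_t:=\PP\Big(\sum_{i\ge0}2^{-i}\xi_i<t/2\Big)>0 .$$
The pair $(\xi_n,\Pi^n)$ is independent of the level increments and of the history up to the entrance into level $n$. For large $n$ we have $\zeta<t$ on $\Gamma_n\cap\{\xi_n<1\}$. Hence, given $\Gamma_n$, with probability at least $c$ the last stay is completed before $t$ and increases $|N^{[u]}|$ by at least $2\sqrt{s_n}$. Therefore
$$\EE_x|N^{[u]}_t|\ge c'\sum_{n\ge n_0}2^{-n}r_{n-j}\sqrt{s_n}\ge c''\sum_{n\ge n_0}n^{-1/4}n^{-3/4}=\infty .$$
Since $A^{[u]}$ is bounded, $M^{[u]}_t$ is not integrable either. In particular, $N^{[u]}$ has infinite energy with respect to every nonzero initial measure.

\emph{(b) Condition (S) can fail in $D$.} By (\ref{indom}), $u(n,\sigma)=2^n/(n+1)$ belongs to $D$. For every $p>1$ we have $\sum_kc_k2^{-k}u(k,\sigma)^p=\infty$. The measure in $(S_p)$ thus has an infinite atom and is not smooth. So $u$ has no decomposition in the sense of \cite{MSW}, although Theorem \ref{main} applies to it.

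\emph{(c) Oshima's condition $(\cE.5)$ is not automatic.} As stated in \cite{MSW}, it implies a uniform bound on $\cE(w,w)/\|u\|^2$ when $\|u\|_\infty=1$ and $w$ is a normal contraction of $u$. Take $u=2^{n-R}1_{\{n\le R\}}$ and its normal contraction $w=(-1)^nu/3$. As $R\to\infty$,
$$4^R\|u\|^2=2\sum_{i=0}^R\sum_{k>i}c_k+O(1)=O(R^{1/4}),\qquad4^R\cE(w,w)\ge\frac49c_1R .$$
So no such bound holds.
\end{exa}

The second example shows that the exponent $1$ in Theorem \ref{H1}(b) is optimal in the class of local forms.

\begin{exa}
Fix $1<p\le2$, and choose $a$ and $c$ with $1/(2p)<c<a/4<1/2$. Then $1<a<2$. Let $E=\mathbb R$, $m(dx)=e^{-ax^2/2}dx$ and $Lu=u''-xu'-\gamma u$. For $u,v\in C_c^\infty(\mathbb R)$,
$$\cE(u,v):=(-Lu,v)=\int\big(u'v'-(a-1)xu'v+\gamma uv\big)\,dm .$$
The identity $2\int xuu'\,dm=\int(ax^2-1)u^2dm$ gives $\|xu\|_2\le(2/a)\|u'\|_2+\|u\|_2$, with norms in $L^2(m)$. Since $2(a-1)/a<1$, for large $\gamma$ the form is bounded and coercive for the norm of $H^1(m)$. Its closure is a regular local semi-Dirichlet form. The associated process solves the martingale problem for $L$. It is therefore the Ornstein--Uhlenbeck process $U$, killed at rate $\gamma$, and $U_s$ is Gaussian with variance $1-e^{-2s}$.

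The function $u(x)=e^{cx^2}$ belongs to $D$, because $c<a/4$. By It\^o's formula and uniqueness, $[M^{[u]}]_t\ge2\int_0^{t\wedge\zeta}u'(X_s)^2ds$. Jensen's inequality gives
$$\EE_x[M^{[u]}]_t^{p/2}\ge t^{p/2-1}\int_0^te^{-\gamma s}\,\EE_x|u'(U_s)|^p\,ds .$$
The integrand is infinite once $2pc(1-e^{-2s})>1$, which holds for large $s$. By Theorem \ref{H1}, $M^{[u]}$ is a martingale. The inequalities of Doob and BDG show that $\EE_x|M^{[u]}_t|^p=\infty$ for large $t$.
\end{exa}

\end{document}
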